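\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\math{Q}}
\renewcommand{\QQ}{\mathbb{Q}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}

\begin{document}

\title[Almost complete intersection monomial curves]{The Cohen-Macaulay type of almost complete intersection monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a numerical semigroup ring of embedding dimension $n$ which is minimally defined by $n$ equations. Then the Cohen-Macaulay type of $R$ is less than $n$ if $n \le 5$. This inequality fails for every $n \ge 6$, and the largest possible type grows exponentially with $n$, which answers a question of Kunz. The types that occur are described in terms of digraphs without two disjoint cycles.
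\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following theorem. Here $K$ is any field, and a numerical semigroup ring $K[H]$ of embedding dimension $n$ is called an \emph{almost complete intersection} if its defining ideal, which has height $n-1$, is minimally generated by $n$ elements.

\begin{thm}\label{main}
For $n \ge 3$ let $T(n)$ be the supremum of the Cohen-Macaulay types of the almost complete intersections $K[H]$ of embedding dimension $n$.
\begin{enumerate}[$(1)$]
\item If $n \le 5$, then $T(n) = n-1$.
\item If $n \ge 6$, then
$$
\max\left\{ \left\lfloor \frac{(n-2)^2}{4}\right\rfloor + 2,\ \ 6^{\lfloor n/6 \rfloor}\right\} \ \le\ T(n)\ \le\ (n-1)2^{n-2}.
$$
\end{enumerate}
\end{thm}

In particular we obtain the following.

\begin{cor}\label{maincor}
The inequality $\rmr(K[H]) < n$ holds for all almost complete intersections $K[H]$ of embedding dimension $n$ if and only if $n \le 5$. No polynomial in $n$ bounds the type $\rmr(K[H])$ of these rings.
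\end{cor}

For instance, the ring of $H = \langle 36, 51, 52, 53, 55, 62\rangle$ has six defining equations and type six (Example \ref{six}). We prove Theorem \ref{main} by identifying the generators of the canonical module with cyclic orderings of a directed graph. Before making this precise, we review where the problem comes from.

In 1970 J. Herzog \cite{H} proved that a numerical semigroup ring of embedding dimension three is either a complete intersection or an almost complete intersection of type two. From embedding dimension four on, the type of numerical semigroup rings is unbounded (see \cite{FGH}). Almost complete intersections are the first case to look at after complete intersections. They are never Gorenstein, by a theorem of E. Kunz \cite{K1}. Those of embedding dimension four were described by K. Eto \cite{E}, and their type is at most three; see also \cite{C} for recent work on the type and the number of relations in embedding dimension four.

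The question of whether $\rmr(K[H]) < n$ for \emph{every} almost complete intersection goes back, to our knowledge, to Kunz (\cite{K2}; see also \cite{KW}). Its interest comes from the problem of H. S. Wilf \cite{W}. If $F$ is the Frobenius number of $H$, then
$$F+1 \le (\rmr(K[H]) + 1)\,|H \cap [0,F]|$$
by \cite{FGH}, so that $\rmr(K[H]) < n$ implies Wilf's inequality $F+1 \le n\,|H \cap [0,F]|$. Corollary \ref{maincor} settles the question in each embedding dimension. It yields Wilf's inequality for almost complete intersections with five generators, and shows that the inequality $\rmr(K[H])<n$ is not available beyond that point. Our examples do not decide Wilf's problem itself, and we do not determine the exact exponential rate of $T(n)$.

We now introduce the combinatorial notions. A \emph{digraph} $G = (V,E)$ is finite and has no loops, while parallel arcs are allowed. Paths, walks, and cycles are always directed, and a cycle has no repeated vertex. We call $G$ \emph{strong} if $|V| \ge 2$ and there is a path from any vertex to any other. As in \cite{Mc}, $G$ is said to be \emph{intercyclic} if any two of its cycles have a common vertex.

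\begin{defn}\label{coh}
Let $G$ be a strong digraph. For a function $b$ on $V$ and $e \in E$ put $(\partial b)(e) = b(\tail e) - b(\head e)$, and set $\Lambda_G = \ZZ^E/\partial \ZZ^V$. For a cycle $C$ the \emph{weight} $y(C) = \sum_{e \in C} y(e)$ depends only on the class of $y$ in $\Lambda_G$. A class $y$ is \emph{positive} if $y(C) \ge 1$ for all cycles $C$. It is \emph{coherent} if, in addition, each arc lies on a cycle of weight $1$. We denote by $\rmc(G)$ the number of coherent classes.
\end{defn}

Coherent classes are another description of the coherent cyclic orders of S. Bessy and S. Thomass\'e \cite{BT}. The link with monomial curves is the following.

\begin{thm}\label{link}
Let $n \ge 3$ and $t \ge 2$ be integers. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item There is an almost complete intersection $K[H]$ of embedding dimension $n$ and type $t$.
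\item There is a strong intercyclic digraph $G$ with at most $n$ vertices and $\rmc(G) = t$.
\end{enumerate}
If they hold, then infinitely many semigroups $H$ satisfy $(1)$.
\end{thm}

Two known techniques enter the proof. One is to obtain the lattice ideal of a Laplacian matrix by specializing a unimodular toric ideal, as is done for undirected graphs in \cite{MSh} on the basis of \cite{BPS}; lattice ideals of digraphs are studied in \cite{OP}. The other is to merge variables successively, in the manner of C. Delorme's analysis \cite{D} of complete intersections. We do not need W. McCuaig's classification \cite{Mc} of intercyclic digraphs, although digraphs of the kind considered in Section 3 play a central part in it.

The paper has three further sections. Theorem \ref{link} is proved in Section 2. In Section 3 we determine the coherent classes when two vertices meet every cycle, and we construct the examples of large type. Section 4 contains the upper bounds and completes the proof of Theorem \ref{main}.

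Throughout, $\ell(-)$ denotes length, $\one_U$ is the characteristic function of a set $U$, and a set of vertices is \emph{acyclic} if it contains no cycle. For $v \in \ZZ^n$ we write $v = v^+ - v^-$ with $v^{\pm} \in \NN^n$ of disjoint supports, and $F_v = X^{v^+} - X^{v^-} \in S = K[X_1, \ldots, X_n]$. For a subgroup $L$ of $\ZZ^n$ let $I_L = (F_v \mid v \in L)$. If $v_1, \ldots, v_s$ generate $L$, then $I_L$ is the saturation of $(F_{v_1}, \ldots, F_{v_s})$ with respect to the product of the variables (\cite[Lemma 7.6]{MS}). We also use that the type is multiplicative in flat local extensions: the type of the extension is the product of those of the base and of the closed fiber (\cite[Proposition 1.2.16]{BH}).

\section{Proof of Theorem \ref{link}}

Let $G = (V,E)$ be a strong digraph. Each class in $\Lambda_G$ has a unique representative vanishing on a fixed spanning tree, so $\Lambda_G$ is free of rank $|E|-|V|+1$. Let $\Sigma$ be the image of $\NN^E$ in $\Lambda_G$ and write
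$$
K[\Sigma] = K[x_e \mid e \in E]/I_G.
$$
Thus $I_G$ is the ideal of the lattice $\partial \ZZ^V$ and has height $|V|-1$. It is the saturation of the ideal generated by the \emph{vertex binomials}
$$
f_v = \prod_{\head e = v} x_e \ - \prod_{\tail e = v} x_e \qquad (v \in V).
$$
For $y, y' \in \Lambda_G$ we write $y \le y'$ if $y(C) \le y'(C)$ for all cycles $C$. We first compute the canonical module of $K[\Sigma]$.

\begin{prop}\label{toric}
The relation $\le$ is a partial order, and the coherent classes are the minimal positive classes. The ring $K[\Sigma]$ is Cohen-Macaulay of type $\rmc(G)$.
\end{prop}

\begin{proof}
Suppose that $y \in \ZZ^E$ has $y(C) \ge 0$ for all cycles $C$. Let $b(v)$ be the least weight of a walk from a fixed vertex to $v$. Then $y + \partial b \in \NN^E$. Hence
$$\Sigma = \{y \in \Lambda_G \mid y(C) \ge 0 \text{ for all cycles } C\}.$$
Every arc lies on a cycle, so only the zero class has weight $0$ on all cycles. Therefore $\le$ is a partial order, and $\Sigma$ is a positive normal affine semigroup whose interior points are the positive classes. By the theorems of Hochster and of Danilov and Stanley (\cite[Theorem 6.3.5]{BH}), $K[\Sigma]$ is Cohen-Macaulay and its canonical module is spanned by the interior points. Its type is thus the number of minimal positive classes. Finally, a positive class $y$ is minimal if and only if no $y - \one_{\{e\}}$ is positive, that is, if and only if every arc $e$ lies on a cycle of weight $1$.
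\end{proof}

\begin{prop}\label{gens}
The vertex binomials generate $I_G$ if and only if $G$ is intercyclic.
\end{prop}

\begin{proof}
The vertex binomials generate $I_G$ if and only if any two vectors $y, y' \in \NN^E$ of the same class can be joined inside $\NN^E$ by steps of the form $\pm\partial \one_{\{v\}}$.

Assume that $G$ is intercyclic, and write $y' = y + \partial b$ with $b \ge 0$. For $b_j = \min\{b, j\}$ the number $(\partial b_j)(e)$ lies between $0$ and $(\partial b)(e)$, so that $y + \partial b_j \in \NN^E$. We may therefore assume $b = \one_U$. One of $U$ and $V \setminus U$ is acyclic. Since exchanging $y$ and $y'$ replaces $U$ by $V \setminus U$, we may assume that $U$ is. Number the vertices of $U$ so that all arcs inside $U$ go forward, and let $U_i$ consist of the first $i$ of them. An arc entering $U_i$ comes from outside $U$, and on such an arc $y = y'+1 \ge 1$. Hence all the vectors $y + \partial\one_{U_i}$ belong to $\NN^E$, and they join $y$ to $y'$.

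Conversely, let $C_1$ and $C_2$ be disjoint cycles and let $U$ be the vertex set of $C_1$. Let $y$ and $y' = y + \partial \one_U$ be the characteristic functions of the sets of arcs entering and leaving $U$, respectively. Their class has weight $0$ on $C_1$ and $C_2$, so each of its representatives in $\NN^E$ vanishes on all arcs of these cycles. A chain joining $y$ to $y'$ can therefore contain no step at a vertex of $C_1 \cup C_2$. Such a chain would give $\partial \one_U = \partial b$ with $b = 0$ on $C_1 \cup C_2$. Then $\one_U - b$ would be constant, although it is $1$ on $C_1$ and $0$ on $C_2$.
\end{proof}

To pass to dimension one we use the following lemma.

\begin{lem}\label{spec}
Let $D$ be a positively graded Gorenstein $K$-algebra of dimension $|V|$. Let $\varphi : K[x_e \mid e \in E] \to D$ be a $K$-algebra map sending each $x_e$ to a homogeneous element of positive degree. Assume that the $f_v$ are homogeneous for the induced grading and that $\dim D/I_GD \le 1$. Then $D/I_GD$ is a one-dimensional Cohen-Macaulay ring of type $\rmc(G)$. If the elements $\varphi(f_v)$ generate $I_GD$, then $G$ is intercyclic.
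\end{lem}

\begin{proof}
The ideal $I_G$ is perfect of grade $|V|-1$, and $I_GD$ is a proper ideal of grade at least $|V|-1$. Under these conditions the minimal free resolution of $K[\Sigma]$ remains acyclic after tensoring with $D$, and $I_GD$ is perfect of the same grade (\cite[Theorem 3.5]{BV}). The new resolution is minimal as well. As $D$ is Gorenstein, the type of $D/I_GD$ is the last Betti number, which is $\rmc(G)$. Minimality also shows that $\varphi$ induces an isomorphism between the spaces of minimal generators of $I_G$ and $I_GD$. The last assertion now follows from Nakayama's lemma and Proposition \ref{gens}.
\end{proof}

Attach a positive integer $a_e$ to each arc $e$. With $\{\varepsilon_v\}$ the standard basis of $\ZZ^V$, put
$$
u_v = \Big(\sum_{\head e = v} a_e\Big)\varepsilon_v - \sum_{\tail e = v} a_e\, \varepsilon_{\head e} \qquad (v \in V).
$$
Let $\mathbb{U}$ be the square matrix with rows $u_v$, and let $N_v$ be its principal minor omitting $v$. By the matrix-tree theorem $N_v = \sum \prod_{e \in A} a_e$, where $A$ runs over the spanning trees directed away from $v$. In particular $N_v > 0$. Since $\sum_v u_v = 0$, the matrix $\mathbb{U}$ has rank $|V|-1$, and every column of its adjugate equals $(N_v)_{v \in V}$. Thus this vector is orthogonal to all the $u_v$, and the minors of $\mathbb{U}$ of size $|V|-1$ are the numbers $\pm N_v$.

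\begin{prop}\label{realize}
Let $G$ be strong and intercyclic.
\begin{enumerate}[$(1)$]
\item If $\gcd(N_v \mid v \in V) = 1$, then for $H = \langle N_v \mid v \in V\rangle$ we have
$$K[H] \cong K[X_v \mid v \in V]/(F_{u_v} \mid v \in V) \quad \text{and} \quad \rmr(K[H]) = \rmc(G).$$
\item One can choose the $a_e$ arbitrarily large with $\gcd(N_v \mid v \in V) = 1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D = K[X_v \mid v \in V]$ with $\deg X_v = N_v$, and let $\varphi(x_e) = X_{\head e}^{a_e}$. Then $\varphi(f_v) = F_{u_v}$, and these elements generate $I_GD$ by Proposition \ref{gens}. If $X_w$ vanishes at a common zero of the $F_{u_v}$, then so does $X_v$ for each arc $v \to w$, and hence so do all the variables. Thus $D/(I_GD + X_wD)$ is Artinian for each $w$. By Lemma \ref{spec} the ring $D/I_GD$ is Cohen-Macaulay of dimension one and type $\rmc(G)$, and each variable is a nonzerodivisor on it. Consequently $I_GD = I_L$ with $L = \sum_v \ZZ u_v$. The assumption on the minors says that $\ZZ^V/L$ is torsion-free. Hence $L$ is the whole lattice of relations among the $N_v$, and $D/I_L \cong K[H]$.

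(2) Regard the $N_v$ as polynomials in the $a_e$. Because $N_{\head e}$ does not involve $a_e$, they have no common factor. Their common zero set $Z \subseteq \mathbb{C}^E$ therefore has codimension at least two. Let $a^0$ be the characteristic function of a spanning tree directed away from a vertex $w$, so that $N_w(a^0) = 1$. The lines joining $a^0$ to points of $Z$ lie in a hypersurface. Hence there is a vector $b$ of positive integers such that the polynomials $N_v(a^0 + sb) \in \ZZ[s]$ have no common root. The ideal they generate in $\ZZ[s]$ then contains an integer $m > 0$. If $s$ is a positive multiple of $m$, the greatest common divisor of their values divides $m$, while $N_w(a^0+sb) \equiv 1 \pmod m$. So it is $1$.
\end{proof}

We turn to the converse. Fix positive degrees for $X_1, \ldots, X_n$, and let $L \subseteq \ZZ^n$ be a subgroup of rank $n-1$ consisting of vectors of degree $0$. Put $R_L = S/I_L$. Any two monomials of positive degree have a common power in $R_L$, and monomials are nonzerodivisors. Hence, for $0 \ne w \in \NN^n$, the ring $R_L$ is a finite free $K[X^w]$-module whose localization at $X^w$ is the group ring of $\ZZ^n/L$. This gives
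\begin{equation}\label{len}
\ell(R_L/X^wR_L) = [\ZZ^n : L + \ZZ w].
\end{equation}
Suppose that $I_L = (F_{v_1}, \ldots, F_{v_n})$ with all $v_i \neq 0$. The vectors $v_i$ generate $L$, so the relations among them are the multiples of a single relation $\sum_i \alpha_i v_i = 0$. Changing signs of the $v_i$, we take $\alpha_i \ge 0$. The next lemma allows us to assume $\alpha_i \in \{0,1\}$, at the cost of passing to an ideal which need not be prime. (Generators whose exponent vectors sum to zero are familiar from \cite{H, E}.)

\begin{lem}\label{cover}
Suppose that $\alpha = \alpha_1 \ge 2$, and let $L'$ be generated by $\alpha v_1, v_2, \ldots, v_n$. Then $I_{L'} = (F_{\alpha v_1}, F_{v_2}, \ldots, F_{v_n})$ and $\rmr(R_{L'}) = \rmr(R_L)$.
\end{lem}

\begin{proof}
We have $[L:L'] = \alpha$. Put $p = X^{v_1^+}$, $q = X^{v_1^-}$, and $m = \ell(R_L/pR_L)$. The ring
$$R' = S/(p^\alpha - q^\alpha, F_{v_2}, \ldots, F_{v_n})$$
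is a graded algebra over $B = K[P,Q]/(P^\alpha - Q^\alpha)$ through $P \mapsto p$ and $Q \mapsto q$. Its closed fiber is $R'/(p,q) = R_L/pR_L$. We thus get surjections
$$
B^{\oplus m} \longrightarrow R' \longrightarrow R_{L'}.
$$
By \eqref{len} the two ends are free $K[P]$-modules of the same rank $\alpha m$, so both maps are bijective. Hence $R' = R_{L'}$ is flat over the Gorenstein ring $B$ with closed fiber $R_L/pR_L$, and the types agree.
\end{proof}

\begin{prop}\label{converse}
Let $K[H]$ be an almost complete intersection of embedding dimension $n$. Then $\rmr(K[H]) = \rmc(G)$ for some strong intercyclic digraph $G$ with at most $n$ vertices.
\end{prop}

\begin{proof}
Applying Lemma \ref{cover} repeatedly, we find a ring $R = R_L$ of the same type as $K[H]$ such that $I_L = (F_{v_1}, \ldots, F_{v_n})$ and all $\alpha_i \in \{0,1\}$. By \cite{K1} the ring $R$ is not Gorenstein.

\emph{Step 1.} We define \emph{blocks} recursively. A block is a set of variables together with some of the generators $F_{v_i}$. A single variable, with no generator, is a block. If $Y$ and $Z$ are disjoint blocks and some generator has one monomial in the variables of $Y$ and the other in those of $Z$, then $Y \cup Z$ is a block, equipped with this generator and those of $Y$ and $Z$. A block $Z$ has $|Z|-1$ generators. Let $D_Z$ be the quotient of $K[Z]$ by them, and let $L_Z$ be the lattice spanned by their vectors.

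By induction on $|Z|$, if one variable of $Z$ vanishes at a common zero of the generators of $Z$, then all variables of $Z$ do. Hence $D_Z$ is a one-dimensional complete intersection in which monomials are nonzerodivisors. Thus $D_Z = K[Z]/I_{L_Z}$, and $L_Z$ has rank $|Z|-1$. In particular $\QQ L_Z$ consists of all rational vectors of degree $0$ supported in $Z$.

Choose a partition $\mathcal{P}$ of the variables into as few blocks as possible. Exactly $|\mathcal{P}|$ generators belong to no block of $\mathcal{P}$; we call them \emph{free}. The vectors of the other generators are linearly independent, so $\alpha_i = 1$ for at least one free generator. If $\mathcal{P} = \{Z\}$, this gives $L = L_Z$ and $R = D_Z$, which is Gorenstein. Hence $|\mathcal{P}| \ge 2$.

\emph{Step 2.} Let $Z \in \mathcal{P}$. The point with coordinates $1$ on $Z$ and $0$ elsewhere is not a zero of $I_L$, because any two variables have a common power in $R$. So some generator has, up to sign, the form
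$$g_Z = p_Z - q_Z,$$
where the monomial $p_Z$ involves only variables of $Z$ and the monomial $q_Z$ does not have this property. It is a free generator. If the same generator served two blocks, they could be merged. Hence the $g_Z$ are precisely the free generators. Let $w_Z$ be the exponent of $p_Z$ minus that of $q_Z$, and factor $q_Z = \prod_{Y \in \mathcal{P}} q_{ZY}$ with $q_{ZY}$ a monomial in $K[Y]$.

Let $\Gamma$ be the digraph on $\mathcal{P}$ with an arc $Z \to Y$ whenever $Y \ne Z$ and $q_{ZY} \ne 1$. Each of its vertices has an outgoing arc. Let $\mathbb{W}$ be the square matrix whose $(Z,Y)$-entry is the degree of the $Y$-component of $w_Z$. Its row sums are zero, and its off-diagonal entries are $-\deg q_{ZY}$. A rational row vector $\lambda$ satisfies $\lambda \mathbb{W} = 0$ if and only if $\sum_Z \lambda_Z w_Z \in \bigoplus_Y \QQ L_Y$. Therefore the left kernel of $\mathbb{W}$ is one-dimensional. It is spanned by the vector $\lambda$ of coefficients of the $w_Z$ in the relation $\sum_i \alpha_iv_i = 0$, and the entries of $\lambda$ lie in $\{0, \pm 1\}$.

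Let $V$ be a strongly connected component of $\Gamma$ which no arc leaves. Then $|V| \ge 2$. The submatrix of $\mathbb{W}$ indexed by $V$ is the Laplacian matrix of a strong weighted digraph, so it has a left null vector with positive entries. Extended by zero, this vector is in the left kernel of $\mathbb{W}$. Hence $\lambda = \pm \one_V$. In particular $V$ is unique, so that from every vertex of $\Gamma$ there is a path to $V$. Moreover $\sum_{Z \in V} w_Z \in \bigoplus_Y L_Y$, whence
\begin{equation}\label{euler}
p_Y = \prod_{Z \in V} q_{ZY} \ \text{ in } D_Y \qquad (Y \in V).
\end{equation}
Let $G$ be the strong digraph which $\Gamma$ induces on $V$.

\emph{Step 3.} We set $D = \bigotimes_{Z \in V} D_Z$, $D' = \bigotimes_{Z \notin V} D_Z$, and $R_0 = D/(g_Z \mid Z \in V)$. Then
$$R = (R_0 \otimes_K D')/(g_Z \mid Z \notin V).$$
If $Z \to Y$ is an arc and the variables of $Y$ vanish at a zero of $I_L$, then so does $p_Z$, and hence so do all variables of $Z$. Therefore, modulo the graded maximal ideal of $R_0$, the elements $g_Z$ $(Z \notin V)$ form a system of parameters of the complete intersection $D'$. By \cite[Corollary to Theorem 22.5]{Ma}, $R$ is a finite free $R_0$-algebra, and its closed fiber is a complete intersection. Thus $\dim R_0 = 1$, $\rmr(R_0) = \rmr(R)$, and monomials are nonzerodivisors on $R_0$.

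Define $\varphi$ by sending the variable of the arc $Z \to Y$ of $G$ to $q_{ZY} \in D$. By \eqref{euler} we have $g_Z = q_{ZZ}\,\varphi(f_Z)$ for $Z \in V$, and the $f_Z$ are homogeneous. It follows that the $\varphi(f_Z)$ vanish in $R_0$. So does $\varphi(I_G)$, because $I_G$ is the saturation of the ideal of vertex binomials. Consequently
$$
(g_Z \mid Z \in V) = (\varphi(f_Z) \mid Z \in V) = I_GD.
$$
By Lemma \ref{spec}, $G$ is intercyclic and $\rmr(R_0) = \rmc(G)$.
\end{proof}

Theorem \ref{link} follows from these two propositions.

\begin{proof}[Proof of Theorem \ref{link}]
The implication $(1) \Rightarrow (2)$ is Proposition \ref{converse}. Assume (2). Subdividing an arc changes neither $\Lambda_G$, nor the set of cycles, nor the intercyclic property. So we may assume that $G$ has exactly $n$ vertices. Proposition \ref{realize} provides infinitely many semigroups $H$ of type $t$, obtained from weights $a_e \ge 2$. Their $n$ defining binomials have no linear term, so the embedding dimension is $n$. None of these binomials is redundant, since $t \ge 2$.
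\end{proof}

\section{Digraphs in which two vertices meet every cycle}

Let $G$ be a strong digraph with two vertices $p, q$ such that each cycle contains at least one of them. We cut $G$ open at these vertices. The arcs leaving $p$ and $q$ now start at new vertices $s_+$ and $s_-$, and the arcs entering $p$ and $q$ now end at new vertices $t_-$ and $t_+$, respectively. The result is an acyclic digraph $N$, which we call a \emph{network}. Its vertices other than the sources $s_\pm$ and the sinks $t_\pm$ are \emph{inner}. One recovers $G = G(N)$ by identifying $s_\sigma$ with $t_{-\sigma}$ for $\sigma = \pm$.

A cycle of $G$ is either a path from $s_\sigma$ to $t_{-\sigma}$, or the union of two disjoint paths from $s_+$ to $t_+$ and from $s_-$ to $t_-$. Hence $G$ is intercyclic if and only if
\begin{itemize}
\item[$(*)$] every path from $s_+$ to $t_-$ meets every path from $s_-$ to $t_+$.
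\end{itemize}

Let $y_0$ be the class of the characteristic function of the arcs ending at a sink. It is positive. If $N$ has an arc $s_\sigma \to t_\sigma$, then $y_0$ is not coherent, because every cycle through this arc has weight $2$.

A \emph{coloring} is a map $\chi$ from the vertices of $N$ to $\{+,-\}$ with $\chi(s_\sigma) = \chi(t_\sigma) = \sigma$. An arc is a \emph{change} if its ends have different colors. Let $h_\chi$ be half the sum of the characteristic function of the changes and that of the arcs ending at a sink. Thus a path from a source to a sink with $k$ changes has $h_\chi$-weight $(k+1)/2$. Define $\pi$ on the vertices of $G$ to be $1/2$ at $q$ and at the inner vertices of color $-$, and $0$ elsewhere. Then $h_\chi - \partial \pi$ has integer values. Its class $y_\chi$ satisfies $y_\chi(C) = h_\chi(C) > 0$ for each cycle $C$, and so it is positive.

We call $\chi$ \emph{good} if every vertex lies on a path without changes from a source to a sink.

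\begin{thm}\label{color}
With the notation above, the following assertions hold.
\begin{enumerate}[$(1)$]
\item If $\chi$ is good, then $y_\chi$ is coherent. Distinct good colorings give distinct classes.
\item Every coherent class is $y_0$ or of the form $y_\chi$.
\item Suppose that all in-neighbors, or all out-neighbors, of an inner vertex $v$ have color $\sigma$. Let $\chi'$ be obtained from $\chi$ by giving $v$ the color $\sigma$. If $y_\chi$ is coherent, then $y_{\chi'} = y_\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Any arc extends, without further changes, backward to a source and forward to a sink. If the arc is a change, we obtain a cycle of weight $1$. Otherwise we obtain a path of one color, which forms a cycle of weight $1$ together with a path of the other color. So $y_\chi$ is coherent. If $\chi'(v) \ne \chi(v)$, take a cycle of the latter kind through $v$. It has at least two changes for $\chi'$, so that its $y_{\chi'}$-weight is at least $2$.

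(2) Let $y \in \ZZ^E$ represent a coherent class. Let $d_{\sigma\tau}$ be the least weight of a path from $s_\sigma$ to $t_\tau$, or $\infty$ if there is none. Positivity gives $d_{+-} \ge 1$, $d_{-+} \ge 1$, and $d_{++} + d_{--} \ge 1$. Adding $k\,\partial \one_{\{p\}}$ to $y$ raises $d_{++}$ by $k$, lowers $d_{--}$ by $k$, and preserves $d_{+-}$, $d_{-+}$, and the weights of cycles.

If $d_{++} + d_{--} \ge 2$, we can thus arrange that all $d_{\sigma\tau} \ge 1$. Then $y \ge y_0$, so $y = y_0$ by Proposition \ref{toric}.

Suppose that $d_{++} + d_{--} = 1$. Choose $k \in \frac12 + \ZZ$ so that $d_{++} = d_{--} = \frac12$ for the weight function $h = y + k\,\partial\one_{\{p\}}$. Two paths to the same vertex, starting at $s_+$ and at $s_-$, now have weights which differ by an element of $\frac12 + \ZZ$. For a vertex $v$ let $b(v)$ be the least weight of a path from a source to $v$, and let $\chi(v)$ be the sign of the unique source from which it is attained. Then $\chi$ is a coloring, $b(s_\pm) = 0$, and $b(t_\pm) = \frac12$. For each arc $e$ we have
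$$b(\tail e) + h(e) - b(\head e) \ge 0,$$
and the left side is at least $\frac12$ if $e$ is a change. Summing along paths from a source to a sink, we get $y \ge y_\chi$. Hence $y = y_\chi$.

(3) No path from a source to a sink has more changes for $\chi'$ than for $\chi$. Thus $y_{\chi'} \le y_\chi$.
\end{proof}

We apply Theorem \ref{color} to two families. In both of them every vertex lies on a path from a source to a sink, and the arcs $s_+ \to t_+$ and $s_- \to t_-$ are present, so that $G(N)$ is strong.

\begin{ex}\label{wheel}
For each $n \ge 3$ there is a strong intercyclic digraph $G$ with $n$ vertices and $\rmc(G) \ge n-1$.
\end{ex}

\begin{proof}
Let $N$ consist of the path $s_- \to z_1 \to \cdots \to z_{n-2} \to t_+$, the paths $s_+ \to z_i \to t_-$ for all $i$, and the arcs $s_\sigma \to t_\sigma$. The only path from $s_-$ to $t_+$ contains every inner vertex, so $(*)$ holds. For $0 \le j \le n-2$, the coloring in which $z_i$ has color $-$ exactly when $i \le j$ is good.
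\end{proof}

\begin{ex}\label{block}
Let $1 < l < m$ be integers. Let $N_{l,m}$ be the network with inner vertices $z_1, \ldots, z_m, r$ which consists of the paths
$$
s_- \to z_1 \to z_2 \to \cdots \to z_m \to t_-, \qquad s_- \to r \to t_-
$$
and the arcs
$$
\begin{array}{lll}
s_+ \to z_i \ \ (i \le l), \quad & z_i \to t_+ \ \ (i \ge l), \quad & s_+ \to t_+,\\[2pt]
z_i \to r \ \ (i < l), & r \to z_i \ \ (i > l), & s_- \to t_-.
\end{array}
$$
Then $G(N_{l,m})$ is intercyclic with $m+3$ vertices, and $N_{l,m}$ has at least $l(m-l+1)+2$ good colorings.
\end{ex}

\begin{proof}
A path from $s_-$ to $t_+$ contains either all of $z_1, \ldots, z_l$, or else $r$ and some $z_i$ with $i > l$. A path from $s_+$ to $t_-$ contains either all of $z_l, \ldots, z_m$, or else $r$ and some $z_i$ with $i < l$. In each of the four combinations the two paths meet, which proves $(*)$.

For $1 \le i \le l \le j \le m$, give $z_i, \ldots, z_j$ the color $+$ and the other inner vertices the color $-$. This coloring is good, as the two paths
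$$
s_+, z_i, \ldots, z_j, t_+ \qquad \text{and} \qquad s_-, z_1, \ldots, z_{i-1}, r, z_{j+1}, \ldots, z_m, t_-
$$
show. The two colorings which are constant on the inner vertices are good as well.
\end{proof}

\begin{cor}\label{lower}
For each $n \ge 6$ there are strong intercyclic digraphs $G$ and $G'$ with $n$ vertices such that $\rmc(G) \ge \lfloor (n-2)^2/4\rfloor + 2$ and $\rmc(G') \ge 6^{\lfloor n/6\rfloor}$.
\end{cor}

\begin{proof}
For $G$, take $m = n-3$ and $l = \lfloor (n-2)/2 \rfloor$ in Example \ref{block} and apply Theorem \ref{color} (1).

Given networks $N_1$ and $N_2$, identify the sink $t_\sigma$ of $N_1$ with the source $s_\sigma$ of $N_2$ for both signs $\sigma$. For the resulting network $N$, the number of vertices of $G(N)$ is the sum of those of $G(N_1)$ and $G(N_2)$. Any good colorings of $N_1$ and $N_2$ combine to a good coloring of $N$. Two disjoint paths from the sources to the sinks of $N$ pass through different junction vertices. If $(*)$ holds in $N_1$ and $N_2$, each of them therefore keeps its sign in both parts. So $(*)$ holds in $N$.

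Now write $n$ as a sum of $\lfloor n/6 \rfloor$ integers, each at least $6$, and join the corresponding networks of Example \ref{block} in this way. Each has at least six good colorings, which gives $G'$.
\end{proof}

The smallest of these networks leads to the semigroup mentioned in Section 1.

\begin{ex}\label{six}
Let $H = \langle 36, 51, 52, 53, 55, 62 \rangle$, and index the variables by their degrees. The defining ideal of $K[H]$ is minimally generated by
$$
\begin{array}{lll}
X_{36}^3 - X_{53}X_{55}, \quad & X_{51}^3 - X_{36}X_{55}X_{62}, \quad & X_{52}^2 - X_{51}X_{53},\\[3pt]
X_{53}^2 - X_{51}X_{55}, & X_{55}^3 - X_{51}X_{52}X_{62}, & X_{62}^2 - X_{36}^2X_{52},
\end{array}
$$
and $\rmr(K[H]) = 6$.
\end{ex}

\begin{proof}
In $G = G(N_{2,3})$ give the arc $z_1 \to z_2$ the weight $2$ and every other arc the weight $1$. With the vertices ordered as $p, q, z_1, z_2, z_3, r$, we have
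$$
\mathbb{U} = \begin{pmatrix}
3&-1&-1&-1&0&0\\
-1&3&-1&0&0&-1\\
0&0&2&-2&0&-1\\
0&-1&0&3&-1&0\\
-1&-1&0&0&2&0\\
-1&0&0&0&-1&2
\end{pmatrix}.
$$
The minors $N_v$ are $51, 55, 62, 36, 53, 52$. By Proposition \ref{realize} (1) it remains to see that $\rmc(G) = 6$. Example \ref{block} gives $\rmc(G) \ge 6$, and $y_0$ is not coherent. By Theorem \ref{color} (3) we may give $z_2$ the color $+$ unless $z_1, z_3$ both have color $-$, and we may give $r$ the color $-$ unless $z_1, z_3$ both have color $+$. Only six colorings remain.
\end{proof}

As a check, the six largest elements of the Ap\'ery set of $H$ with respect to $36$ are $207, 209, 217, 219, 220, 224$. They give the pseudo-Frobenius numbers $171$, $173$, $181$, $183$, $184$, $188$.

\section{Proof of Theorem \ref{main}}

In this section $G = (V,E)$ is a strong intercyclic digraph with $n$ vertices. What is left is to bound $\rmc(G)$ from above. We start with the general bound.

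\begin{prop}\label{upper}
$\rmc(G) \le (n-1)2^{n-2}$.
\end{prop}

\begin{proof}
Fix a vertex $w$, and let $y \in \ZZ^E$ represent a coherent class. Every cycle has nonnegative weight with respect to $y - 1/n$. As in the proof of Proposition \ref{toric}, there is a real function $g$ on $V$ with $g(w) = 0$ such that $y - \partial g$ is strictly positive on every arc. Write $g = \lfloor g \rfloor + \theta$ and $y' = y - \partial \lfloor g \rfloor$. Then
$$y'(e) > \theta(\tail e) - \theta(\head e).$$
Hence $y' \in \NN^E$, and $y'(e) \ge 1$ whenever $\theta(\head e) \le \theta(\tail e)$. List the vertices as $v_1 = w, v_2, \ldots, v_n$ with $\theta$ nondecreasing. Then $y' \ge 1$ on all backward arcs.

Let $j \ge 2$ be the least index such that $\{v_1, \ldots, v_j\}$ contains a cycle. The set $A = \{v_1, \ldots, v_{j-1}\}$ is acyclic, and so is $B = \{v_{j+1}, \ldots, v_n\}$, since $G$ is intercyclic. Let $z$ be the characteristic function of the arcs going from a later to an earlier member of the sequence $A, \{v_j\}, B$. Every cycle contains such an arc, so $z$ is positive. As $z \le y'$, the class of $y$ is that of $z$. It is thus determined by the vertex $v_j \ne w$ and the subset $A \setminus \{w\}$ of $V \setminus \{w, v_j\}$.
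\end{proof}

\begin{prop}\label{small}
If $n \le 5$, then $\rmc(G) \le n-1$.
\end{prop}

\begin{proof}
If some vertex lies on every cycle, the arcs entering it define a class with weight $1$ on all cycles, and $\rmc(G) = 1$. This covers $n = 2$. We assume from now on that there is no such vertex, and use induction on $n$.

A coherent class takes the same value on parallel arcs, since otherwise a cycle of weight $1$ through the heavier arc would yield a cycle of weight at most $0$. So we may assume that there are no parallel arcs. Suppose that $v \to w$ is the only arc leaving $v$. Every cycle through $v$ contains this arc. There is no arc $w \to v$, for otherwise $w$ would lie on every cycle. Contracting $v \to w$ therefore gives a strong intercyclic digraph with $n-1$ vertices, the same group $\Lambda_G$, and the same cycles, and we are done by induction. The same applies to entering arcs. Hence we may assume that each vertex has at least two in-neighbors and at least two out-neighbors.

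If $G$ has a cycle of length two, its vertices meet every cycle. If not, then $n = 5$, and a vertex together with two of its out-neighbors forms an acyclic set, so that the other two vertices meet every cycle. In either case $G = G(N)$ for a network $N$ satisfying $(*)$. Number the inner vertices $z_1, \ldots, z_{n-2}$ so that all arcs between them go forward. By our assumption on neighbors, $z_1$ receives arcs from both sources and $z_{n-2}$ sends arcs to both sinks. There is no arc $s_\sigma \to t_{-\sigma}$, as $G$ has no loops.

We first dispose of the following configuration.
\begin{itemize}
\item[$(\dagger)$] The only inner out-neighbor of $s_-$ is $z_1$, and for each $i < n-2$ the out-neighbors of $z_i$ are $z_{i+1}$ and $t_-$.
\end{itemize}
Here the arc $s_- \to t_-$ must be present, so $y_0$ is not coherent. If $z_{i+1}$ has color $-$, then Theorem \ref{color} (3) allows us to give $z_i$ the color $-$. Hence every coherent class comes from a coloring whose inner vertices of color $-$ form an initial segment, and $\rmc(G) \le n-1$.

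For $n = 3$, condition $(\dagger)$ holds. Let $n = 4$. Then $z_1$ sends an arc to a sink, say $t_-$. By $(*)$ there is no arc $s_- \to z_2$, so the in-neighbors of $z_2$ are $s_+$ and $z_1$. By $(*)$ again there is no arc $z_1 \to t_+$, and $(\dagger)$ holds.

Let $n = 5$, and suppose first that there is a path $s_\sigma \to z_2 \to t_{-\sigma}$, say with $\sigma = +$. Condition $(*)$ excludes the arcs $z_1 \to z_3$, $z_1 \to t_+$, and $s_- \to z_3$. So the out-neighbors of $z_1$ are $z_2, t_-$, and the in-neighbors of $z_3$ are $z_2, s_+$. The paths $s_+ \to z_1 \to t_-$ and $s_+ \to z_3 \to t_-$ then exclude the arcs $s_- \to z_2$ and $z_2 \to t_+$. Thus $(\dagger)$ holds.

In the remaining case we may assume, after exchanging the signs, that the in-neighbors of $z_2$ are $s_+, z_1$ and its out-neighbors are $z_3, t_+$. By $(*)$ the arcs $z_1 \to t_-$ and $s_- \to z_3$ are not both present. Reversing all arcs if necessary, we assume that $z_1 \to t_-$ is absent. The in-neighbors of $t_-$ are then $z_3$ and $s_-$, so $y_0$ is not coherent. The path $s_+ \to z_2 \to z_3 \to t_-$ excludes the arc $z_1 \to t_+$, so the out-neighbors of $z_1$ are $z_2$ and $z_3$. By Theorem \ref{color} (3) we may give $z_2$ the color $+$ if $z_1$ or $z_3$ has it, and we may give $z_1$ the color $+$ if both $z_2$ and $z_3$ have it. This leaves for $(z_1,z_2,z_3)$ only the colorings
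$$
(-,-,-), \quad (-,+,-), \quad (+,+,-), \quad (+,+,+).
$$
Hence $\rmc(G) \le 4$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{link} and Example \ref{wheel}, $T(n)$ is the largest value of $\rmc(G)$ among the strong intercyclic digraphs with at most $n$ vertices. Assertion (1) follows from Example \ref{wheel} and Proposition \ref{small}, and Assertion (2) from Corollary \ref{lower} and Proposition \ref{upper}.
\end{proof}

Since $\lfloor (n-2)^2/4 \rfloor + 2 \ge n$ for $n \ge 6$, Corollary \ref{maincor} follows as well.

\begin{thebibliography}{99}

\bibitem{BPS}
{\sc D. Bayer, S. Popescu and B. Sturmfels}, Syzygies of unimodular Lawrence ideals, {\em J. reine angew. Math.}, {\bf 534} (2001), 169--186.

\bibitem{BT}
{\sc S. Bessy and S. Thomass\'e}, Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture, {\em Combinatorica}, {\bf 27} (2007), 659--667.

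\bibitem{BH}
{\sc W. Bruns and J. Herzog}, Cohen-Macaulay Rings, revised edition, {\em Cambridge University Press}, 1998.

\bibitem{BV}
{\sc W. Bruns and U. Vetter}, Determinantal Rings, Lecture Notes in Math., 1327, {\em Springer}, 1988.

\bibitem{C}
{\sc K. Chomicz}, The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four, Preprint 2026, arXiv:2609.04000.

\bibitem{D}
{\sc C. Delorme}, Sous-mono\"{\i}des d'intersection compl\`ete de $\mathbf{N}$, {\em Ann. Sci. \'Ecole Norm. Sup.} (4), {\bf 9} (1976), 145--154.

\bibitem{E}
{\sc K. Eto}, Almost complete intersection monomial curves in $\mathbb{A}^4$, {\em Comm. Algebra}, {\bf 22} (1994), 5325--5342.

\bibitem{FGH}
{\sc R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist}, On numerical semigroups, {\em Semigroup Forum}, {\bf 35} (1987), 63--83.

\bibitem{H}
{\sc J. Herzog}, Generators and relations of abelian semigroups and semigroup rings, {\em Manuscripta Math.}, {\bf 3} (1970), 175--193.

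\bibitem{K1}
{\sc E. Kunz}, Almost complete intersections are not Gorenstein rings, {\em J. Algebra}, {\bf 28} (1974), 111--115.

\bibitem{K2}
{\sc E. Kunz}, On the type of certain numerical semigroups and a question of Wilf, {\em Semigroup Forum}, {\bf 93} (2016), 205--210.

\bibitem{KW}
{\sc E. Kunz and R. Waldi}, On the deviation and the type of certain local Cohen-Macaulay rings and numerical semigroups, {\em J. Algebra}, {\bf 478} (2017), 397--409.

\bibitem{Ma}
{\sc H. Matsumura}, Commutative Ring Theory, {\em Cambridge University Press}, 1986.

\bibitem{Mc}
{\sc W. McCuaig}, Intercyclic digraphs, Graph Structure Theory, {\em Contemp. Math.}, {\bf 147} (1993), 203--245.

\bibitem{MS}
{\sc E. Miller and B. Sturmfels}, Combinatorial Commutative Algebra, {\em Springer}, 2005.

\bibitem{MSh}
{\sc F. Mohammadi and F. Shokrieh}, Divisors on graphs, binomial and monomial ideals, and cellular resolutions, {\em Math. Z.}, {\bf 283} (2016), 59--102.

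\bibitem{OP}
{\sc L. O'Carroll and F. Planas-Vilanova}, Minimal free resolutions of lattice ideals of digraphs, {\em Algebr. Comb.}, {\bf 1} (2018), 283--326.

\bibitem{W}
{\sc H. S. Wilf}, A circle-of-lights algorithm for the ``money-changing problem'', {\em Amer. Math. Monthly}, {\bf 85} (1978), 562--565.

\end{thebibliography}
\end{document}
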